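\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\mbi}{\mathbf{i}}
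\newcommand{\mbj}{\mathbf{j}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\vt}{\bar{\otimes}}
\newcommand{\oP}{\overline{\Phi}}

\title{The type I property for totally positive split real semisimple quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hbar$ be a non-zero real number, and let $G_\hbar^+$ be the Drinfeld double of the totally positive quantum Borel group of a split real semisimple Lie group without factors of type $G_2$. We show that the full group C$^*$-algebra of $G_\hbar^+$ is liminal, so that $G_\hbar^+$ is of type I. More precisely, a dense algebra of test functionals acts by trace class operators in every irreducible unitary representation, with bounds that do not depend on the representation. The proof uses no compact subgroup. It transports an approximate polynomial identity from the regular representation to all unitary representations.
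\end{abstract}

\maketitle

\section*{Introduction}

De Commer, Janssens and Malfait \cite{DCJM26} have integrated the Borel part of $U_q(\mfg)$, for $q=e^{-\pi i\hbar}$ and $\mfg$ of classical type, into a locally compact quantum group $(L_\hbar(B),\Delta)$. This extends the work \cite{DCSSV25} on type $A$. The Drinfeld double $G_\hbar^+$ of $(L_\hbar(B),\Delta)$ quantizes the totally positive semigroup of the split real group, together with an additional central torus. Our main result concerns arbitrary unitary representations of $G_\hbar^+$.

\begin{maintheorem}\label{TheoA}
Let $\mfg$ be a split real semisimple Lie algebra without ideals of type $G_2$, let $\ell$ be its number of positive roots, and let $\hbar\in\R^\times$. There is a dense convolution $*$-subalgebra $\Sc\subseteq L^1(G_\hbar^+)$ with the following property. For each $a\in\Sc$ there are $C,c>0$ such that, for \emph{every} irreducible unitary representation $\pi$ of $G_\hbar^+$, the operator $\pi(a)$ is compact with singular values
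\begin{equation}\label{EqMain}
s_n(\pi(a))\leq C\exp(-c\,n^{1/(4\ell)}),\qquad n\geq1.
\end{equation}
In particular:
\begin{enumerate}
\item The full group C$^*$-algebra $C^*(G_\hbar^+)$ is liminal, and $G_\hbar^+$ is of type I.
\item Every irreducible unitary representation $\pi$ has a character $a\mapsto\Tr\pi(a)$ on $\Sc$, and this character determines $\pi$ up to unitary equivalence.
\end{enumerate}
\end{maintheorem}

By general theory \cite{Dix77}, every unitary representation of $G_\hbar^+$ therefore has an essentially unique direct integral decomposition into irreducibles. The unitary dual is a standard Borel space whose points are closed, and an irreducible representation is determined by its kernel. The theorem allows $q$ to be a root of unity. It applies in particular to the representations on which the additional torus acts trivially.

\subsection*{The type I property for semisimple groups}

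For real semisimple Lie groups, statements (1) and (2) are theorems of Harish-Chandra \cite{HC53,HC54}. The $p$-adic case is due to Bernstein \cite{Ber74}, and for complex semisimple quantum groups at real $q$ we refer to \cite{VY20}. In all these cases one restricts to a large compact subgroup and bounds the multiplicities. For instance, Godement \cite{God52} obtains such bounds from polynomial identities in the corners of the group algebra cut out by the compact subgroup. For $G_\hbar^+$, no analogue of a maximal compact subgroup is available.

\subsection*{Positive representations}

The literature on $G_\hbar^+$ deals with explicitly constructed representations. The positive representations of Ponsot--Teschner \cite{PT99} and Frenkel--Ip \cite{FI14} form its principal series. The regular representation was studied in rank one in \cite{PT99,Ip13}, and tensor products in type $A$ were studied in \cite{SS17,SS18}. Irreducibility of the principal series in type $A$ was recently proved by Ip and Tan \cite{IT26}. In rank one, Maz\'a\v{c} \cite{Maz26} constructs a complementary series and conjectures a complete list of irreducible unitary representations. We know of no result in the literature, in any rank, that controls an arbitrary irreducible unitary representation.

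\subsection*{Novel results in this paper}

The proof of Theorem \ref{TheoA} has three main ingredients.
\begin{itemize}
\item We prove a \emph{H\"older inequality}. It bounds the norm of a convolution product in any unitary representation by a power of its norm in the regular representation, at a cost that is exponential in the number of factors.
\item We show that the regular representation is weakly contained in the principal series, and that test functionals act there with uniformly small singular values.
\item It follows that Godement's polynomial identity holds in the regular representation up to an exponentially small error. The rate can be made to exceed the cost in the H\"older inequality. This turns the approximate identity into an \emph{exact} one on spectral subspaces of any unitary representation.
\end{itemize}

As preparation, we need that reduced words are integrable and that $L_\hbar(B)$ is self-dual. In \cite{DCJM26}, integrability is shown for the classical types, and the full dualizability behind self-duality is shown for $A_n$ and $C_2$. We give one proof for all types considered here, based on a quantum version of the twist map of Berenstein and Zelevinsky \cite{BZ97}.

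Some further tools are borrowed. The dual root operators come from \cite{Ip18,DCJM26}. The construction of representations of a Drinfeld double from Heisenberg relations goes back to \cite{Ka96}, see also \cite{Roy15}. The unitary that we iterate in Section \ref{SecReg} plays the role of the Dehn twist of quantum Teichm\"uller theory, whose relevance to the spectrum is well known \cite{Ka01,SS18}.

\subsection*{Outline of the paper}

The \emph{first section} defines $G_\hbar^+$ and $\Sc$, and states the two estimates on which Theorem \ref{TheoA} rests. The \emph{second section} collects operator inequalities and identities. The \emph{third section} proves integrability and self-duality. The \emph{fourth section} proves the H\"older inequality. The \emph{fifth} and \emph{sixth sections} treat the regular representation and the principal series. The \emph{seventh section} completes the proof, and the \emph{eighth section} lists what remains open.

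\subsection*{Preliminaries and conventions}

We fix a Cartan datum $(I,\langle\,,\rangle)$ of Lie type without $G_2$-components, and put $d_i=\frac12\langle i,i\rangle$. We take $\hbar>0$, since complex conjugation changes the sign of $\hbar$. For locally compact quantum groups we follow \cite{KV03}.

Positive operators are self-adjoint with zero kernel, and $\boxplus$ is their form sum. Inequalities, and the sums occurring in them, refer to quadratic forms. We write $\Ab\lesssim\Bb$ if $\Ab\leq C\Bb$ for some constant $C$. Recall that $\Ab\leq\Bb$ implies $\Ab^r\leq\Bb^r$ for $0\leq r\leq1$. We write $\Ab_t\to\Ab$ if $f(\Ab_t)\to f(\Ab)$ strongly for all $f\in C_b([0,\infty))$, allowing $\Ab=0$.

A pair $(\Ab,\Bb)$ is \emph{$h$-commuting} if $\Ab^{it}\Bb^{is}=e^{2\pi ihst}\Bb^{is}\Ab^{it}$ for all real $s,t$. Its balanced product is defined by $(\Ab\star\Bb)^{it}=e^{-\pi iht^2}\Ab^{it}\Bb^{it}$. This product distributes over form sums whose terms have the same commutation parameter with the other factor \cite[Lemma 2.3]{DCJM26}.

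For $h>0$, the quantum exponential function $F_h$ is continuous and unimodular on $[0,\infty)$, with $F_h(0)=1$, and the functions $F_h(s\,\cdot)$ with $s>0$ separate points. For an $h$-commuting pair,
\begin{equation}\label{EqExp}
F_h(\Ab\boxplus\Bb)=F_h(\Ab)F_h(\Bb),\qquad F_h(\Ab)^*\Bb F_h(\Ab)=\Ab\star\Bb\boxplus\Bb.
\end{equation}
The function $x\mapsto F_h(e^x)$ extends holomorphically, without zeros, to $|\mathrm{Im}\,x|<\pi(1+h)$, and
\begin{equation}\label{EqAsy}
F_h(e^x)F_h(e^{-x})=\mathrm{const}\cdot e^{-ix^2/4\pi h},\qquad |F_h(e^{x+\pi ihr})|^2\leq C(1+e^x)^r\qquad(x\in\R,\ |r|\leq1).
\end{equation}
See \cite{Wor00} and \cite[Section 1 and Appendix A]{DCSSV25}. We put $\Phi_i=F_{d_i\hbar}$.

For a skew-symmetric space $(V,\epsilon)$, the von Neumann algebra $L_\hbar(V)\subseteq\Bc(L^2(V))$ is generated by the \emph{monomials} $\qb(v)$, where
\[
(\qb(v)^{it}g)(w)=e^{\pi i\hbar t\epsilon(v,w)}g(w-tv).
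\]
The pair $(\qb(v),\qb(w))$ is $\hbar\epsilon(v,w)$-commuting, and $\qb(v)\star\qb(w)=\qb(v+w)$. We also evaluate $\epsilon$ directly on monomials. We call a unitary \emph{tame} if it is a finite product of factors $F_h(\qb(z))^{\pm1}$.

Let $\mfh=\R[I]$. To a word $\mbi=(i_1,\ldots,i_n)$ one attaches a skew-symmetric space $\mfd(\mbi)=\mfn(\mbi)\oplus\mfh\oplus\mfh'$. Its three summands give monomials $\Xb_1,\ldots,\Xb_n$, commuting monomials $\Kb_\mu$, and commuting monomials $\Lb_\mu$, where $\mu\in\mfh$. They satisfy
\[
\epsilon(\Xb_b,\Xb_a)=\tfrac12\langle i_a,i_b\rangle\ \ (b>a),\qquad
\epsilon(\Kb_\mu,\Xb_a)=\epsilon(\Xb_a,\Lb_\mu)=\tfrac12\langle\mu,i_a\rangle,\qquad
\epsilon(\Kb_\mu,\Lb_\nu)=\tfrac12\langle\mu,\nu\rangle.
\]
Put $\mfb(\mbi)=\mfn(\mbi)\oplus\mfh$. The \emph{simple root operators} are $\Eb_i=\boxplus_{a:\,i_a=i}\Xb_a$, and $\mbi$ is \emph{integrable} if they generate $L_\hbar(\mfn(\mbi))$. A \emph{longest word} is a reduced word for the longest element of the Weyl group. We use the following results from \cite{DCJM26}.

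\begin{itemize}
\item[(P1)] (Theorem 6.4 and its proof.) For longest words $\mbi,\mbj$ there is an isomorphism $L_\hbar(\mfd(\mbj))\to L_\hbar(\mfd(\mbi))$ preserving all $\Eb_i,\Kb_\mu,\Lb_\mu$. It is induced by a linear isomorphism, followed by conjugation with a tame unitary in $L_\hbar(\mfn(\mbi))$ whose factors commute with all $\Kb_\mu$ and $\Lb_\mu$.
\item[(P2)] (Lemmas 9.5, 9.6 and 9.8.) Let $\mbi,\mbj$ be any words, with monomials $\Xb_a$ and $\Yb_b$. With indices increasing from left to right, one has
\[
W_\br:=\prod_a\prod_{b:\,j_b=i_a}\oP_{i_a}(\Xb_a\otimes\Yb_b)=\prod_a\oP_{i_a}(\Xb_a\otimes\Eb_{i_a})=\prod_b\oP_{j_b}(\Eb_{j_b}\otimes\Yb_b).
\]
Put $W(\mbi,\mbj)=W_\br\Kc$. Here $\Kc=\exp(\frac{i}{\pi\hbar}\sum_\mu\ln\Kb_\mu\otimes\ln\Kb_\mu)$, with $\mu$ running over an orthonormal basis of $\mfh$. Conjugation by $\Kc$ sends $\Xb_a\otimes1$ to $\Xb_a\otimes\Kb_{i_a}$ and $\Lb_\mu\otimes1$ to $\Lb_\mu\otimes\Kb_\mu$. Concatenating words in either leg multiplies the unitaries $W(\mbi,\mbj)$.
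\item[(P3)] (Theorem 1.12.) If the longest word $\mbi$ is integrable, then $L_\hbar(B)=L_\hbar(\mfb(\mbi))$ is a locally compact quantum group with $\Delta(\Kb_\mu)=\Kb_\mu\otimes\Kb_\mu$ and $\Delta(\Eb_i)=\Eb_i\otimes1\boxplus\Kb_i\otimes\Eb_i$.
\item[(P4)] (Section 8.) In that case each Haar weight is the canonical trace perturbed by a monomial in which every $\Xb_a$ has a strictly positive exponent. The scaling group $\tau_t$ multiplies monomials by scalars. The unitary antipode satisfies $R(\Kb_\mu)=\Kb_\mu^{-1}$ and $R(\Xb_a)=\Xb_a\star\Kb_{i_a}^{-1}$.
\item[(P5)] (Lemma 5.9.) The $\epsilon$-pairing of $\mfn(\mbi)\oplus\mfh'$ with $\mfb(\mbi)$ is non-degenerate.
\end{itemize}

\section{Statement of the main theorem}

Fix a longest word $\mbi$. Its length is $\ell$. We drop it from the notation, and put
\[
M=L_\hbar(\mfb),\qquad\Hc=L^2(\mfb),\qquad W=W(\mbi,\mbi)\in M\vt M.
\]
Then $M$ is in standard form on $\Hc$, with $(Jg)(w)=\overline{g(-w)}$. The following is proved in Section \ref{SecDual}.

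\begin{Theorem}\label{TheoDual}
Every reduced word is integrable, so $(M,\Delta)$ is a locally compact quantum group. Let $\WW\in M\vt\hat M$ be its left regular multiplicative unitary. There is an isomorphism $\hat\pi:M\to\hat M$ with $\WW=(\id\otimes\hat\pi)W$.
\end{Theorem}

A \emph{corepresentation} is a unitary $U\in M\vt\Bc(\Hc_U)$ with $(\Delta\otimes\id)U=U_{13}U_{23}$. By (P2), $W$ is a corepresentation and is invariant under the flip.

Through $\hat\pi$, the Drinfeld double $G_\hbar^+$ takes the form
\[
L^\infty(G_\hbar^+)=M\vt M,\qquad\Delta_G(x\otimes y)=W_{32}\,\Delta(x)_{13}\,\Delta(y)_{42}\,W_{32}^*.
\]
It is a locally compact quantum group, and its Haar weight $\varphi_G$ is a tensor product of Haar weights of the two factors \cite{Yam00,BV05}. Its unitary representations $\pi$ are given by pairs $(V,U)$ of corepresentations on one Hilbert space such that
\begin{equation}\label{EqDrin}
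V_{13}W_{12}U_{23}=U_{23}W_{12}V_{13},\qquad\textrm{or equivalently}\qquad U_{23}^*V_{13}=W_{12}V_{13}U_{23}^*W_{12}^*,
\end{equation}
see \cite{Roy15}. A functional $\theta\in L^1(G_\hbar^+)=(M\vt M)_*$ acts by $\pi(\theta)=(\theta\otimes\id)(V_{13}U_{23}^*)$. We denote the regular representation by $\lambda$. For $\omega\in M_*$ we write $V(\omega)=(\omega\otimes\id)V$, and similarly for other unitaries.

\begin{Def}
Let $\Ec\subseteq\Hc$ be the span of the functions $p\,e^{-Q+l}$, where $p$ is a polynomial, $Q$ is a positive definite quadratic form and $l$ is a complex linear form. A \emph{Gaussian state} on $M$ is a vector state given by an element of $\Ec$. We let $\Gc\subseteq M_*$ be the span of the Gaussian states.
\end{Def}

The space $\Ec$ is stable under complex translations and modulations, so it lies in the domain of every monomial. The space $\Gc$ is dense in $M_*$. By (P4), it is stable under composition with $R$ and with $\tau_z$ for complex $z$, hence with the antipode $S$ and its inverse. For any corepresentation we have $U^*(\omega)=U(\omega\circ S)$. Hence $U(\Gc)=U^*(\Gc)$, and this space is closed under adjoints.

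\begin{Def}
Let $(V,U)$ be the universal representation of $G_\hbar^+$. Let $\Ac$ be the $*$-algebra generated by $V(\Gc)$ and $U(\Gc)$. We call $V(\omega)U^*(\omega')$, with $\omega,\omega'\in\Gc$, an \emph{elementary} element. We let $\Sc\subseteq\Ac$ be the $*$-ideal generated by the elementary elements.
\end{Def}

By \eqref{EqDrin}, $\Sc$ is a subalgebra of $L^1(G_\hbar^+)$. It is dense because it contains $\Gc\odot\Gc$. This is the algebra in Theorem \ref{TheoA}, which will follow from the next two estimates.

\begin{Theorem}\label{TheoHolder}
There are a number $\gamma\in(0,1)$ and a submultiplicative norm $\|\cdot\|_\Ac$ on $\Ac$, dominating the C$^*$-norm, with the following property. For all elementary $b_0,b_1$ there is a constant $C$ such that
\[
\|\pi(b_0\,x\,b_1)\|\leq C\,\|\lambda(x)\|^\gamma\,\|x\|_\Ac^{1-\gamma}
\]
for all $x\in\Ac$ and all unitary representations $\pi$.
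\end{Theorem}

\begin{Theorem}\label{TheoTemp}
There is a unitary representation $\pi_0$, with $\pi_0(\Ac)\subseteq\Bc(L^2(\R^\ell))\vt\Zc$ for an abelian von Neumann algebra $\Zc$, such that the following hold.
\begin{enumerate}
\item $\|\lambda(x)\|\leq\|\pi_0(x)\|$ for all $x\in\Ac$.
\item For each elementary $b$ there is a constant $C$ such that, for $0<t<\frac12$, almost every fibre of $\pi_0(b)$ over $\Zc$ is compact with at most $C\ln(1/t)^{2\ell}$ singular values larger than $t$.
\end{enumerate}
\end{Theorem}

\section{Inequalities for quantum exponentials}

\begin{Lem}\label{LemIneq}
Let $h>0$.
\begin{enumerate}
\item If $u$ lies in the convex hull of $v_1,\ldots,v_k$, then $\qb(u)\leq\sum_j\qb(v_j)$.
\item Let $(\Zb,\Bb)$ be $rh$-commuting with $|r|\leq1$. Then
\[
F_h(\Zb)^*\Bb F_h(\Zb)\lesssim\Bb+\Bb\star\Zb^r,\qquad\textrm{and}\qquad F_h(\Zb)^*\Bb F_h(\Zb)\lesssim\Bb\star\Zb^{r'}\quad\textrm{if }r\leq r'\leq0.
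\]
The same bounds hold for $F_h(\Zb)\Bb F_h(\Zb)^*$ if $(\Bb,\Zb)$ is $rh$-commuting.
\item Let $(\Ab,\Bb)$ be $h$-commuting, and let $\Cb$ skew-commute with $\Ab$ and $\Bb$ with the same parameter. For $0<r\leq1$, both $\Cb\star\Ab^r$ and $\Cb\star\Bb^r$ are dominated by $\Cb\star(\Ab\boxplus\Bb)^r$, and
\[
\Cb\star(\Ab\boxplus\Bb)^r\lesssim\Cb\star\Ab^r+\Cb\star\Bb^r.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Finitely many pairwise skew-commuting operators generate a Weyl system. Averaging vectors over the Weyl unitaries against narrow Gaussians gives entire vectors, and these form a form core for every finite sum of monomials. It suffices to test (1) and (2) on such a vector $\xi$.

For a skew-commuting pair we have $\|(\Bb\star\Zb^r)^{1/2}\xi\|=\|\Zb^{r/2}\Bb^{1/2}\xi\|$. By H\"older's inequality, the function $v\mapsto\|\qb(v)^{1/2}\xi\|$ is therefore log-convex. This proves (1).

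For (2), continue the identity $\Bb^{it}F_h(\Zb)\xi=F_h(e^{-2\pi rht}\Zb)\Bb^{it}\xi$ to $t=-i/2$. By \eqref{EqAsy},
\[
\|\Bb^{1/2}F_h(\Zb)\xi\|\leq C\|(1+\Zb)^{r/2}\Bb^{1/2}\xi\|.
\]
Now $(1+z)^r\leq1+z^r$, and $(1+z)^r\leq z^{r'}$ when $r\leq r'\leq0$. The same argument applies to $\overline F_h$.

In (3), distributivity gives $\Cb\star(\Ab\boxplus\Bb)^r=(\Cb^{1/r}\star\Ab\boxplus\Cb^{1/r}\star\Bb)^r$, so the lower bounds follow from operator monotonicity. The operator $\Zb=\Ab\star\Bb^{-1}$ commutes with $\Cb$. By \eqref{EqExp} we have $\Cb\star(\Ab\boxplus\Bb)^r=F_h(\Zb)^*(\Cb\star\Bb^r)F_h(\Zb)$, and (2) gives the upper bound.
\end{proof}

\begin{Lem}\label{LemTame}
Let $T=\prod_kF_{h_k}(\qb(z_k))^{\pm1}$ be tame. There are $C,\delta_0>0$ such that the following holds. If $|\epsilon(z_k,u)|\leq\delta\leq\delta_0$ for all $k$, then $T\qb(u)T^*$ is dominated by a multiple of a finite sum of monomials $\qb(u+\sum_kr_kz_k)$ with $0\leq r_k\leq C\delta$.
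\end{Lem}

\begin{proof}
Apply Lemma \ref{LemIneq}(2) to one factor at a time, taking $r'=0$ whenever $r\leq0$. Each step multiplies the bound on the pairings with the $z_k$ by at most a fixed constant.
\end{proof}

If a word $(i_1,\ldots,i_n)$ begins with $i$, respectively ends with $i$, put
\[
\Fb_i=\Lb_i\star\Xb_1^{-1},\qquad\textrm{respectively}\qquad\Gb_i=\Kb_i\star\Xb_n^{-1}.
\]
For a longest word we define $\Fb_i$ and $\Gb_i$ for all $i\in I$, by transport along (P1) from suitable longest words. They are then tame conjugates of monomials. The $\Fb_i$ are the dual simple root operators of \cite[Proposition 4.6]{DCJM26}.

\begin{Lem}\label{LemRoots}
\begin{enumerate}
\item For any two words such that $\Fb_i$ is defined for the first one,
\begin{equation}\label{EqHeis}
W_\br(\Fb_i\otimes1)W_\br^*=\Fb_i\otimes1\boxplus\Lb_i\otimes\Eb_i.
\end{equation}
Moreover, $\Fb_i\otimes1$ commutes with $\Kc$, and $\Lb_\mu\otimes\Kb_\mu$ commutes with $W_\br$.
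\item For a longest word, the unitary $\Gamma=\prod_a\oP_{i_a}(\Gb_{i_a}\otimes\Xb_a)$ satisfies
\[
\Gamma(\Eb_i\otimes1)\Gamma^*=\Eb_i\otimes1\boxplus\Kb_i\otimes\Eb_i.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
In a word beginning with $i$, the operator $\Fb_i$ commutes with all $\Kb_\mu$ and with $\Xb_a$ for $a>1$, while $(\Xb_1,\Fb_i)$ is $d_i\hbar$-commuting. In a word ending with $i$, the operator $\Gb_i$ commutes with $\Xb_a$ for $a<n$, while $(\Gb_i,\Xb_n)$ is $d_i\hbar$-commuting. Hence $\Fb_i$ and $\Gb_i$ commute with $\Eb_j$ for $j\neq i$, and \eqref{EqExp} gives
\[
\Phi_i(t\Eb_i)^*\Fb_i\Phi_i(t\Eb_i)=\Fb_i\boxplus t\Lb_i,\qquad\Phi_i(t\Gb_i)^*\Eb_i\Phi_i(t\Gb_i)=\Eb_i\boxplus t\Kb_i,\qquad t>0.
\]
Conjugate $\Fb_i\otimes1$ by the factors $\oP_{j_b}(\Eb_{j_b}\otimes\Yb_b)$, in decreasing order of $b$. Each factor with $j_b=i$ adds a term $\Lb_i\otimes\Yb_b$, and this term commutes with the remaining factors. This proves \eqref{EqHeis}. In the same way, each factor of $\Gamma$ with $i_a=i$ adds a term $\Kb_i\otimes\Xb_a$ that commutes with the remaining factors. Finally, $\epsilon(\Xb_a\otimes\Yb_b,\Lb_\mu\otimes\Kb_\mu)=0$ when $i_a=j_b$.
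\end{proof}

\section{Integrability and self-duality}\label{SecDual}

In this section $\mbi=(i_1,\ldots,i_n)$ is any reduced word, and $\mbj=(j_1,\ldots,j_\ell)$ is a longest word. We order the pairs $(a,b)$ with $i_a=j_b$ lexicographically, and put
\[
\Zb_{ab}=\qb(z_{ab})=\Xb_a\otimes\Yb_b,\qquad W_t=\prod_{(a,b)}\oP_{i_a}(t\Zb_{ab})=\prod_b\oP_{j_b}(t\Eb_{j_b}\otimes\Yb_b).
\]

\begin{Lem}\label{LemTwist}
As $t\to\infty$, we have $W_t^*(\Fb_{i_1}\otimes1)W_t\to0$. If $\mbi$ is a longest word, there is moreover a unitary $W_\infty$ such that
\[
W_t^*(t\Lb_{j_b}\otimes\Yb_b)W_t\to W_\infty^*(\Lb_{j_b}\otimes\Yb_b)W_\infty\qquad\textrm{for all }b.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: asymptotics of $W_t$.} Write $k^+=\max(k,0)$. By \eqref{EqAsy}, for each real $k$ the unitaries $\Zb^{-ik^+\ln t/2\pi h}\,\overline F_h(t^k\Zb)$ converge strongly to a unitary, after multiplication by suitable phases. Define by downward recursion
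\[
k_{ab}=1-\sum_{(a',b')>(a,b)}\frac{k_{a'b'}^+}{d_{i_{a'}}}\,\epsilon(z_{a'b'},z_{ab}),\qquad v=\sum_{(a,b)}\frac{k_{ab}^+}{d_{i_a}}\,z_{ab},\qquad T_t=\qb(v)^{i\ln t/2\pi\hbar}.
\]
Then $T_t^*\qb(u)T_t=t^{-\epsilon(v,u)}\qb(u)$. Treat the factors of $W_t$ from right to left, each time moving the resulting imaginary power to the left. When the factor $(a,b)$ is reached, its argument has become $t^{k_{ab}}\Zb_{ab}$. Hence $T_t^*W_t$ converges strongly, up to phases, to a unitary $W_\infty$.

Let $\alpha_i,\alpha_i^\vee$ be the simple roots and coroots. Since
\[
\epsilon(z_{a'b'},z_{ab})=\tfrac12\langle i_{a'},i_a\rangle\big(\sgn(a'-a)+\sgn(b'-b)\big),
\]
the recursion reads
\begin{equation}\label{EqRec}
k_{ab}=1-\sum_{b'>b}k_{ab'}^+-\sum_{a'>a}k_{a'b}^+-\sum_{a'>a,\,b'>b}\alpha_{i_a}(\alpha_{i_{a'}}^\vee)\,k_{a'b'}^+.
\end{equation}

\emph{Step 2: the exponents.} In the simply connected split group, consider
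\[
g_{ab}=x_{i_a}(1)\cdots x_{i_n}(1)\,y_{j_\ell}(t)\cdots y_{j_b}(t),
\]
where $x_i,y_i$ are the simple root subgroups. Let $h_{ab}$ be the torus part of its Gauss decomposition. The subgroups $x_i$ and $y_j$ commute for $i\neq j$, and
\[
x_i(p)\,y_i(p')=y_i\Big(\frac{p'}{1+pp'}\Big)\,\alpha_i^\vee(1+pp')\,x_i\Big(\frac{p}{1+pp'}\Big).
\]
Applying these rules to $g_{ab}=x_{i_a}(1)g_{a+1,b+1}y_{j_b}(t)$ gives, by induction,
\[
h_{ab}=\prod_{a'\geq a,\,b'\geq b}\alpha_{i_{a'}}^\vee(1+\zeta_{a'b'}),\qquad
\zeta_{ab}=\frac{t}{\alpha_{i_a}(h_{a+1,b+1})\prod_{b'>b}(1+\zeta_{ab'})\prod_{a'>a}(1+\zeta_{a'b})}.
\]
Here $\zeta_{ab}$ occurs only when $i_a=j_b$. These are subtraction-free rational functions of $t$, so \eqref{EqRec} shows that $\deg_t\zeta_{ab}=k_{ab}$.

Let $\xi_\varpi$ be a unit highest weight vector of weight $\varpi$. Then
\[
\varpi(h_{ab})=\big\langle y_{i_n}(1)\cdots y_{i_a}(1)\xi_\varpi,\ y_{j_\ell}(t)\cdots y_{j_b}(t)\xi_\varpi\big\rangle.
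\]
The weight $\nu$ contributes a multiple of $t^{(\varpi-\nu)(\rho^\vee)}$ to this inner product, where $\alpha_i(\rho^\vee)=1$ for all $i$. The first vector has a non-zero component of weight $s_{i_n}\cdots s_{i_a}\varpi$, and all its other weights are higher. The same holds for the second vector and $s_{j_\ell}\cdots s_{j_b}\varpi$. For a longest word the components at all extremal weights are non-zero, because the generalized minors of a totally positive element are positive \cite{BZ97}. Comparing degrees, we get
\begin{equation}\label{EqSums}
\sum_{a'\geq a}\sum_bk_{a'b}^+\,\alpha_{i_{a'}}^\vee=\rho^\vee-s_{i_a}\cdots s_{i_n}\rho^\vee,\qquad
\sum_{b'\geq b}\sum_ak_{ab'}^+\,\alpha_{j_{b'}}^\vee=\rho^\vee-s_{j_b}\cdots s_{j_\ell}\rho^\vee,
\end{equation}
where the second identity assumes that $\mbi$ is a longest word.

\emph{Step 3: conclusion.} We have $\epsilon(\Zb_{ab},\Fb_{i_1}\otimes1)=\delta_{a,1}d_{i_1}$. So conjugation by $T_t^*$ multiplies $\Fb_{i_1}\otimes1$ by $t^{-k}$, where $k=\sum_bk_{1b}^+$. By \eqref{EqSums}, $k$ is the height of the root $s_{i_n}\cdots s_{i_2}\alpha_{i_1}$. This root is positive as $\mbi$ is reduced, which proves the first claim.

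Next, $\epsilon(\Zb_{ab'},\Lb_{j_b}\otimes\Yb_b)=\frac12\langle j_{b'},j_b\rangle(1+\sgn(b'-b))$. By \eqref{EqSums}, conjugation by $T_t^*$ sends $t\Lb_{j_b}\otimes\Yb_b$ to $t^{k'}\Lb_{j_b}\otimes\Yb_b$, where
\[
k'=\tfrac12\,\alpha_{j_b}\big((1+s_{j_b})s_{j_{b+1}}\cdots s_{j_\ell}\rho^\vee\big)=0.
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoDual}]
Let $i=i_1$. By \eqref{EqHeis} with rescaled $\Yb_b$, and by \eqref{EqExp},
\[
\Phi_i(s\Fb_i)\otimes1=W_t^*\,\Phi_i(st\Lb_i\otimes\Eb_i)\,(\Phi_i(s\Fb_i)\otimes1)\,W_t,\qquad s>0.
\]
Lemma \ref{LemTwist} therefore gives the strong limit
\begin{equation}\label{EqLimit}
\Phi_i(s\Fb_i)\otimes1=\lim_{t\to\infty}W_t^*\,\Phi_i(st\Lb_i\otimes\Eb_i)\,W_t.
\end{equation}
Let $N$ be the von Neumann algebra generated by the simple root operators of $\mbi$. The first leg of $W_t$ lies in $N$. So $\Fb_i$, and with it $\Xb_1$, is affiliated with $\mfh'\ltimes N$. Since $\Xb_1$ is fixed by the dual action, it is affiliated with $N$. By \eqref{EqExp}, the simple root operators of $(i_2,\ldots,i_n)$ are then also affiliated with $N$. Integrability follows by induction on $n$.

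Now let $\mbi=\mbj$ be our longest word. As $W_t$ depends on its first leg only through the $\Eb_j$, the identity \eqref{EqLimit} holds for all $i\in I$. The second part of Lemma \ref{LemTwist} yields
\[
\Fb_i\otimes1=W_\infty^*\big(\boxplus_{b:\,j_b=i}\Lb_i\otimes\Yb_b\big)W_\infty.
\]
The monomials $\Lb_{j_b}\otimes\Yb_b$ generate a copy of $L_\hbar(\mfn)$. So $\Eb_i\mapsto\Fb_i$ defines a normal embedding of $L_\hbar(\mfn)$ into $L_\hbar(\mfd)$. Conjugation by $\Lb_\mu^{it}$ acts on the $\Fb_i$ as conjugation by $\Kb_\mu^{it}$ acts on the $\Eb_i$. Conjugation by the $\Kb_\mu^{it}$ fixes the $\Fb_i$ and provides a dual action. By Landstad's theorem, the embedding extends to a normal embedding
\[
\iota:M\to L_\hbar(\mfd),\qquad\iota(\Eb_i)=\Fb_i,\qquad\iota(\Kb_\mu)=\Lb_\mu.
\]

The corepresentation $W^\iota=(\id\otimes\iota)W$ is the fundamental unitary of \cite[Proposition 4.10]{DCJM26}, so $\Delta(x)=W^{\iota*}(1\otimes x)W^\iota$ for $x\in M$. Applying this to the first leg of $\WW$ gives
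\[
W_{12}^\iota\WW_{13}=\WW_{23}W_{12}^\iota\WW_{23}^*.
\]
Thus the tensor product of $W^\iota$ and $\WW$ is a multiple of $W^\iota$. By Fell absorption it is also a multiple of $\WW$. Hence $W$ and $\WW$ are quasi-equivalent.

It remains to show that the second leg of $W$ generates $M$. Suppose that $W\in M\vt M_0$. Rescale the $\Xb_a$ in the first leg by automorphisms of $M$, and let all of them, or all but one, tend to zero. This shows that $\Kc$ and all $\Phi_{i_a}(s\Xb_a\otimes\Eb_{i_a})$ lie in $M\vt M_0$. So $M_0=M$.
\end{proof}

\section{Growth of convolution products}

In this section we prove Theorem \ref{TheoHolder}. For $s,\delta>0$, put
\[
\Nb=\boxplus_\mu\big(\Kb_\mu\boxplus(\boxplus_{i\in I}\Kb_\mu\star\Eb_i^s)\big),\qquad\mu\in\{0\}\cup\{\pm\delta i\mid i\in I\}.
\]
We first show that the expectation of $\Nb$ grows at most exponentially under convolution.

\begin{Lem}\label{LemLyap}
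One can choose $s$ and $\delta$ so that every Gaussian state $\omega$ satisfies $\omega(\Nb)<\infty$ and admits a constant $C_\omega\geq1$ with
\[
(\omega\otimes\id)\Delta(\Nb)\leq C_\omega\Nb,\qquad(\id\otimes\omega)\big(W(\Nb\otimes1)W^*\big)\leq C_\omega\Nb.
\]
\end{Lem}

\begin{proof}
We take $s\leq\frac12$ small, and then $\delta$ much smaller than $s$. Lemma \ref{LemIneq}(3) bounds $\Nb$ by a sum of monomials, so $\omega(\Nb)<\infty$. It also gives
\[
\Delta(\Kb_\mu\star\Eb_i^s)\lesssim(\Kb_\mu\star\Eb_i^s)\otimes\Kb_\mu+\Kb_{\mu+si}\otimes(\Kb_\mu\star\Eb_i^s),
\]
which implies the first inequality.

For the second inequality, note that Lemma \ref{LemIneq}(1) and (3) give
\begin{equation}\label{EqDom}
\Kb_\mu\star\Xb_1^{r_1}\star\cdots\star\Xb_\ell^{r_\ell}\lesssim\Nb\qquad\textrm{if all }r_a\geq0\textrm{ and }\textstyle\sum_ar_a\leq s.
\end{equation}
By Lemma \ref{LemTame}, $W(\Kb_\mu\otimes1)W^*$ is dominated by a multiple of a sum of monomials whose first legs are as in \eqref{EqDom}. Their second legs have finite expectation in $\omega$.

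Now consider $\Kb_\mu\star\Eb_i^s$. Conjugation by $\Kc$ turns it into $\Bb=(\Kb_\mu\star\Eb_i^s)\otimes\Kb_i^s$. By (P1) and (P2), we may expand $W_\br$ along a longest word $\mbj$ in the second leg that ends with $i$. Its rightmost factor is then $\oP_i(\Zb)$ with $\Zb=\Eb_i\otimes\Yb_\ell$. The pair $(\Zb,\Bb)$ is $rd_i\hbar$-commuting, with $r=-s-\langle\mu,i\rangle/2d_i$. Put $r_0=|\langle\mu,i\rangle|/2d_i=O(\delta)$. Lemma \ref{LemIneq}(2) with $r'=r_0-s$, followed by Lemma \ref{LemIneq}(3), gives
\[
\Phi_i(\Zb)^*\Bb\,\Phi_i(\Zb)\lesssim(\Kb_\mu\star\Eb_i^{r_0})\otimes(\Gb^s\star\Yb_\ell^{r_0})\lesssim\sum_{a:\,i_a=i}(\Kb_\mu\star\Xb_a^{r_0})\otimes(\Gb^s\star\Yb_\ell^{r_0}),
\]
where $\Gb=\Kb_i\star\Yb_\ell^{-1}$.

The operator $\Gb$ commutes with $\Yb_b$ for $b<\ell$. So the pairings of the last monomials with all remaining $\Xb_a\otimes\Yb_b$ are $O(\delta)$, with a constant independent of $s$. By Lemma \ref{LemTame}, the remaining factors of $W_\br$ lead to monomials whose first legs are as in \eqref{EqDom}. Their second legs are monomials for $\mbj$ with exponents $O(s)$. By (P1) and Lemma \ref{LemTame}, for small $s$ these are dominated by multiples of sums of monomials for $\mbi$. Hence they have finite expectation in $\omega$.
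\end{proof}

Next we show that the sublevel sets of $\Nb$ have polynomial volume.

\begin{Lem}\label{LemCut}
There are $c,C>0$ and elements $0\leq p_t\leq1$ of $M$, for $t\geq0$, such that $1-p_t\leq Ce^{-ct}\Nb$, and such that both Haar weights take a value at most $Ce^{Ct}$ on $p_t$.
\end{Lem}

\begin{proof}
We use anti-Wick quantization. Let $\overline\mfb$ be $\mfb$ with the opposite form, and denote its monomials by $\overline\qb(v)$. The operators $\qb(v)\otimes\overline\qb(v)$ commute, so they define a Borel functional calculus on $\mfb^*$. Slice the second leg with the vector state of a function $e^{-Q}$. This gives a unital positive map $\Op$ from bounded Borel functions on $\mfb^*$ to $M$, whose extension to positive functions sends $e^v$ to a scalar multiple of $\qb(v)$.

Let $\varphi$ be a Haar weight, with density $\qb(u)$ as in (P4). The map $\Op$ intertwines translations with the trace-preserving automorphisms that rescale monomials. So $\varphi\circ\Op$ is a multiple of the measure $e^{u(z)}dz$. The multiple is finite, since $\Op$ of a Gaussian is a Gaussian average of the unitaries $\qb(v)^i$.

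Let $x_a,k_i$ be the coordinates on $\mfb^*$ corresponding to $\Xb_a,\Kb_i$. Let $p_t=\Op(f_t)$, where $f_t$ is the indicator function of the set on which all $x_a\leq t$ and all $|k_i|\leq t$. The bound on $\varphi(p_t)$ holds because the coefficients of the $x_a$ in $u$ are strictly positive. The other bound follows from
\[
1-f_t\leq e^{-st}\sum_ae^{sx_a}+e^{-\delta t}\sum_i(e^{\delta k_i}+e^{-\delta k_i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoHolder}]
For a Gaussian state $\omega$, call $V(\omega)$ and $U^*(\omega)$ \emph{letters} of weight $C_\omega$. For a product $w$ of letters, let $C_w$ be the product of their weights. Define
\[
\|x\|_\Ac=\inf\Big\{\sum_w|c_w|C_w\ \Big|\ x=\sum_wc_ww\Big\}.
\]
This is a submultiplicative norm dominating the C$^*$-norm. By linearity, we may assume that $b_0$ and $b_1$ are given by Gaussian states.

Let $\theta$ be a normal state on $M\vt M$, with marginals $\theta'$ and $\theta''$. By \eqref{EqDrin}, multiplying $\theta$ by a letter gives another normal state. Left multiplication by $V(\omega)$, respectively $U^*(\omega)$, replaces $\theta'$ by
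\[
(\omega\otimes\theta')\circ\Delta,\qquad\textrm{respectively}\qquad(\theta'\otimes\omega)(W(\,\cdot\,\otimes1)W^*).
\]
Right multiplication by $U^*(\omega)$, respectively $V(\omega)$, changes $\theta''$ by the same two formulas. Let $\theta_w$ be the state $b_0wb_1$. Build it up from $b_1$ to control the first marginal, and from $b_0$ to control the second. Lemma \ref{LemLyap} gives
\[
\theta_w'(\Nb)+\theta_w''(\Nb)\leq C\,C_w.
\]
Put $P_t=p_t\otimes p_t$, and let $y\in M\vt M$ be a contraction. By the Cauchy--Schwarz inequality and Lemma \ref{LemCut},
\[
|\theta_w((1-P_t)y)|\leq\theta_w(1-P_t)^{1/2}\leq C\,C_w\,e^{-ct/2}.
\]

Let $\Lambda_G$ be the GNS map of $\varphi_G$. Every vector of $\Ec$ is right bounded for the Haar weights of $M$. Indeed, it is the tracial GNS image of an operator $\int\eta(v)\qb(v)^idv$ with $\eta\in\Ec$, and multiplication by a monomial preserves this class of bounded operators. Hence $|b_1(y^*)|\leq C\|\Lambda_G(y)\|$ on the domain of $\Lambda_G$. For $\theta\in L^1(G_\hbar^+)$, the definition of the regular representation gives $\Lambda_G((\overline\theta\otimes\id)\Delta_G(y))=\lambda(\theta)^*\Lambda_G(y)$. Taking $\theta=b_0x$, we get for a contraction $y$ that
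\[
|(b_0xb_1)(P_ty)|\leq C\,\|\lambda(x)\|\,\varphi_G(P_t)^{1/2}.
\]

Adding the two estimates gives
\[
\|\pi(b_0xb_1)\|\leq\|b_0xb_1\|_{L^1}\leq C\big(e^{c_1t}\|\lambda(x)\|+e^{-c_2t}\|x\|_\Ac\big),\qquad t\geq0,
\]
where $c_1,c_2>0$ come from Lemma \ref{LemCut} and do not depend on $b_0,b_1$. Optimizing over $t$ proves the theorem with $\gamma=c_2/(c_1+c_2)$.
\end{proof}

\section{The regular representation}\label{SecReg}

In this section we construct $\pi_0$ and prove Theorem \ref{TheoTemp}(1).

Put $\beta(x)=JR(x)^*J$. This is a normal representation of $M$ on $\Hc$ that commutes with the identity representation $\alpha$. Let $T\in\hat M'\vt M$ be the right regular multiplicative unitary. For $x\in M$ we have
\begin{align}
\WW\Delta(x)\WW^*&=1\otimes x,&\WW(1\otimes\beta(x))\WW^*&=(\id\otimes\beta)\Delta^\opp(x),\label{EqLeft}\\
T(x\otimes1)T^*&=\Delta(x),&T\big((\beta\otimes\id)\Delta^\opp(x)\big)T^*&=\beta(x)\otimes1.\label{EqRight}
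\end{align}
The identities on the left are standard. Those on the right follow from them, because $\hat J\otimes J$ conjugates $\WW$ to $\WW^*$, $J\otimes\hat J$ conjugates $T$ to $T^*$, and $R(x)=\hat Jx^*\hat J$ \cite{KV03}.

Write $W^\alpha=(\id\otimes\alpha)W$ and $W^\beta=(\id\otimes\beta)W$. For a corepresentation $Z$ on $\Hc_Z$, consider on $\Hc\otimes\Hc_Z$ the pair
\[
V=\WW_{12},\qquad U=W_{12}^\alpha\,Z_{13}\,W_{12}^\beta.
\]
Here $U$ is a corepresentation, because the second legs of its three factors commute with each other. Applying \eqref{EqLeft} to a leg of $W$ gives
\[
\WW_{13}W_{12}W_{23}^\alpha\WW_{13}^*=W_{23}^\alpha,\qquad\WW_{13}W_{23}^\beta\WW_{13}^*=W_{23}^\beta W_{12}.
\]
So $(V,U)$ satisfies \eqref{EqDrin}. We denote this representation of $G_\hbar^+$ by $\mathrm{Ind}(Z)$.

\begin{Def}
On $\Hc\otimes\Hc$, we put $\pi_1=\mathrm{Ind}(W)$ and $\pi_0=\mathrm{Ind}(\Kc)$.
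\end{Def}

Since $\Kc$ is a direct integral of one-dimensional corepresentations, we think of $\pi_0$ as the whole principal series.

\begin{Lem}\label{LemAbs}
The representation $\pi_1$ is quasi-equivalent to $\lambda$.
\end{Lem}

\begin{proof}
Let $(V^\lambda,U^\lambda)$ be the pair of $\lambda$. Number the legs so that $1$ is $M$, legs $2$ and $3$ carry $\pi_1$, and leg $4$ carries $\lambda$. The tensor product of $\lambda$ and $\pi_1$ is the pair
\[
\big(V_{14}^\lambda\WW_{12},\ W_{12}^\alpha W_{13}W_{12}^\beta U_{14}^\lambda\big).
\]
Let $Y=((\beta\otimes\id)V^\lambda)_{24}$. By \eqref{EqLeft} we have $\WW_{12}Y\WW_{12}^*=YV_{14}^\lambda$. By \eqref{EqDrin} we have $YW_{12}^\beta U_{14}^\lambda Y^*=U_{14}^\lambda W_{12}^\beta$. So $Y$ conjugates the tensor product into $\mathrm{Ind}(W_{13}U_{14}^\lambda)$.

By Theorem \ref{TheoDual} and Fell absorption for $M$, this representation is quasi-equivalent to $\pi_1$. By Fell absorption for $G_\hbar^+$, it is also a multiple of $\lambda$.
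\end{proof}

By (P2), the $U$-parts of $\pi_1$ and $\pi_0$ are the unitaries $W(\mbi,\mbi\mbi\mbi)$ and $W(\mbi,\mbi\mbi)$. Explicitly, they are
\begin{equation}\label{EqU}
U^{(k)}=\Big(\prod_a\oP_{i_a}(\Xb_a\otimes\Eb_{i_a}^{(k)})\Big)\Kc',\qquad k=0,1.
\end{equation}
Here $\Kc'$ is $\Kc$ with $\Kb_\mu$ replaced in the second leg by $\Kb_\mu'=\Kb_\mu\beta(\Kb_\mu)\otimes\Kb_\mu$, and
\begin{gather*}
\Eb_i^{(1)}=\Ab_i\boxplus\Sbf_i\boxplus\Cb_i,\qquad\Eb_i^{(0)}=\Ab_i\boxplus\Cb_i,\\
\Ab_i=\Eb_i\otimes1,\qquad\Sbf_i=\Kb_i\otimes\Eb_i,\qquad\Cb_i=\Kb_i\beta(\Eb_i)\otimes\Kb_i.
\end{gather*}

\begin{proof}[Proof of Theorem \ref{TheoTemp}(1)]
By \eqref{EqRight}, $T$ commutes with the $\Kb_\mu'$, and
\[
T\Ab_iT^*=\Ab_i\boxplus\Sbf_i,\qquad T(\Sbf_i\boxplus\Cb_i)T^*=\Cb_i.
\]
So $T$ commutes with $\Eb_i^{(1)}$, and iteration gives
\[
T^n\Ab_iT^{-n}=\Ab_i+\sum_{k=0}^{n-1}T^k\Sbf_iT^{-k}\leq\Eb_i^{(1)}.
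\]
This has two consequences. First, $\sum_k\|\Sbf_i^{1/2}T^{-k}\xi\|^2<\infty$ for $\xi$ in a dense subspace, so $T^n\Sbf_iT^{-n}\to0$. Second, $T^n\Ab_iT^{-n}$ converges to a positive operator, by monotone convergence for forms \cite{Sim78}.

By \eqref{EqExp}, for $s>0$ we have
\[
\Phi_i(s\Eb_i^{(0)})=\Phi_i(s\Cb_i)\Phi_i(s\Ab_i)=\Phi_i(s\Eb_i^{(1)})\,\Phi_i(s\Ab_i)^*\,\Phi_i(s\Sbf_i)^*\,\Phi_i(s\Ab_i).
\]
Hence $T^n\Phi_i(s\Eb_i^{(0)})T^{-n}\to\Phi_i(s\Eb_i^{(1)})$ strongly. By \eqref{EqU} and dominated convergence, $(1\otimes T^n)U^{(0)}(1\otimes T^{-n})\to U^{(1)}$ strongly. Since $T\in\hat M'\vt M$, it commutes with the common $V$-part of $\pi_0$ and $\pi_1$.

Thus $T^n\pi_0(x)T^{-n}\to\pi_1(x)$ strongly for all $x\in\Ac$. By Lemma \ref{LemAbs}, $\|\lambda(x)\|=\|\pi_1(x)\|\leq\|\pi_0(x)\|$.
\end{proof}

\section{Compactness in the principal series}

In this section we complete the proof of Theorem \ref{TheoTemp}.

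\subsection{Fibres of $\pi_0$}

For $\chi\in\mfb^*$, let $u_\chi$ be multiplication by $e^{i\chi}$ on $\Hc=L^2(\mfb)$. It is the canonical implementation of an automorphism $\vartheta_\chi$ of $M$ that rescales monomials, and hence rescales the Haar weights. We represent $L_\hbar(\mfd)$ on $\Hc$ by letting $\Lb_\mu^{it}$ be $u_\chi$ with $\chi=2\pi\hbar t\,\epsilon(\Lb_\mu,\cdot)$.

Recall that $\WW^*(\Lambda(x)\otimes\Lambda(y))=(\Lambda\otimes\Lambda)(\Delta(y)(x\otimes1))$, where $\Lambda$ is the GNS map of the left Haar weight. We apply this formula in two cases.

If $\chi$ vanishes on $\mfn$, then $\Delta\vartheta_\chi=(\id\otimes\vartheta_\chi)\Delta$. So $1\otimes u_\chi$ commutes with $\WW$.

If $u_\chi=\Lb_\mu^{it}$, then $\Delta\vartheta_\chi=(\vartheta_\chi\otimes\id)\Delta$. So $\WW(\Lb_\mu\otimes1)\WW^*=\Lb_\mu\otimes\Lb_\mu$. On the other hand, $W(\Lb_\mu\otimes1)W^*=\Lb_\mu\otimes\Kb_\mu$ by (P2) and Lemma \ref{LemRoots}. Therefore
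\begin{equation}\label{EqL}
\hat\pi(\Kb_\mu)=\Lb_\mu.
\end{equation}

Since $\beta(\Kb_\mu)=J\Kb_\mu^{-1}J$ and $\beta(\Eb_i\star\Kb_i^{-1})=J\Eb_iJ$, we have
\begin{equation}\label{EqC}
\Cb_i=\Kb_i'\star(J\Eb_iJ\otimes1).
\end{equation}
The unitaries $u_\chi\otimes1$ with $\chi|_\mfn=0$ commute with $\Ab_i$ and $\Kb_\mu'$, and by \eqref{EqC} also with $\Cb_i$. So they commute with $\pi_0$. Write $\Hc=L^2(\mfn)\otimes L^2(\mfh)$, where $\dim\mfn=\ell$. We conclude that
\[
\pi_0(\Ac)\subseteq\Bc(L^2(\mfn))\vt\Zc,\qquad\Zc=L^\infty(\mfh)\vt\{\Kb_\mu\mid\mu\in\mfh\}''.
\]

\subsection{A coercivity estimate}

For $0<s\leq1$, put $\Pb_s=\boxplus_i(\Eb_i^s\boxplus\Kb_i^s\boxplus\Kb_i^{-s})$. The next lemma says that the generators of $M$ and $\hat M$ together control the $\Xb_a$ both from above and from below.

\begin{Lem}\label{LemCoer}
Fix $0<s\leq1$. For all sufficiently small $v\in\mfn$ we have, on $\Hc$,
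\[
\qb(v)\lesssim\sum_i\Eb_i^s+\hat\pi(\Pb_s),\qquad J\qb(v)J\lesssim\sum_iJ\Eb_i^sJ+\hat\pi(R(\Pb_s)).
\]
\end{Lem}

\begin{proof}
By Lemma \ref{LemRoots}(2) and integrability, $\Delta(\qb(v))=\Gamma(\qb(v)\otimes1)\Gamma^*$. By (P1) the unitary $\Gamma$ is tame, and the second leg of each monomial occurring in it is $1$ or some $\Xb_a$. By Lemma \ref{LemTame}, $\Delta(\qb(v))$ is dominated by a multiple of a finite sum of monomials
\[
\qb(u)\otimes(\Xb_1^{r_1}\star\cdots\star\Xb_\ell^{r_\ell}),\qquad r_a\geq0,\qquad u,r_a=O(|v|).
\]
The exponent of such a monomial is a convex combination of those of the $(\Kb_{i_a}\otimes\Xb_a)^s$ and of one monomial $\qb(u')\otimes1$ with $u'=O(|v|)$. Moreover $\Kb_{i_a}\otimes\Xb_a\leq\Delta(\Eb_{i_a})$. So Lemma \ref{LemIneq}(1) gives
\[
\Delta(\qb(v))\lesssim\sum_i\Delta(\Eb_i^s)+\sum_{u'}\qb(u')\otimes1.
\]
Conjugating with $\WW$, we obtain
\[
1\otimes\qb(v)\lesssim\sum_i1\otimes\Eb_i^s+\sum_{u'}(\id\otimes\hat\pi)\big(W(\qb(u')\otimes1)W^*\big).
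\]
By (P2) and Lemma \ref{LemTame}, $W(\qb(u')\otimes1)W^*$ is dominated by a multiple of a finite sum of monomials with second legs $\Kb_\mu\star\Xb_1^{r_1}\star\cdots\star\Xb_\ell^{r_\ell}$, where $r_a\geq0$ and $\mu,r_a=O(|v|)$. By Lemma \ref{LemIneq}(1), these second legs are dominated by a multiple of $\Pb_s$. Applying a Gaussian state to the first leg proves the first inequality.

The second inequality follows by conjugation with $J$. Indeed, $\hat\pi$ carries $\Delta^\opp$ to the dual coproduct and so intertwines the unitary antipodes. Hence $J\hat\pi(x)^*J=\hat\pi(R(x))$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoTemp}(2)}

We say that a positive operator $\Ab$ is \emph{bounded on} a bounded operator $x$ if $\Ab^{1/2}x$ is everywhere defined and bounded.

\begin{Lem}\label{LemSmooth}
Let $\mbj$ be any word, put $Z=W(\mbi,\mbj)$, and let $\omega\in\Gc$. For all $\mu\in\mfh$ and all sufficiently small $r\geq0$, the operator $\Kb_\mu\star\Eb_i^r$ belonging to $\mbj$ is bounded on $Z(\omega)$.
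\end{Lem}

\begin{proof}
Lemma \ref{LemRoots}(1) and operator monotonicity, as in Lemma \ref{LemIneq}(3), give
\[
\Lb_{\mu+ri}\otimes(\Kb_\mu\star\Eb_i^r)\leq Z\big((\Lb_\mu\star\Fb_i^r)\otimes1\big)Z^*.
\]
If $\omega$ is the vector state of $\eta\in\Ec$, it follows that
\[
\|(\Kb_\mu\star\Eb_i^r)^{1/2}Z(\omega)\|\leq\|\Lb_{\mu+ri}^{-1/2}\eta\|\;\|(\Lb_\mu\star\Fb_i^r)^{1/2}\eta\|.
\]
For small $r$ the right-hand side is finite, by (P1) and Lemma \ref{LemTame}.
\end{proof}

Let $b$ be elementary. Then $\pi_0(b)=(\WW(\omega)\otimes1)U^{(0)}(\omega')$ for some $\omega,\omega'\in\Gc$. We omit $\otimes1$ from the notation, and fix a small $s>0$.

We have $\Eb_i\leq\Eb_i^{(0)}$, and $J\Eb_iJ\leq\Eb_i^{(0)}\star\Kb_i'^{-1}$ by \eqref{EqC}. By Lemma \ref{LemSmooth}, $\Eb_i^s$ and $J\Eb_i^sJ$ are bounded on $U^{(0)}(\omega')$. From \eqref{EqLeft} we get
\[
\WW^*(1\otimes\Eb_i^s)\WW\lesssim\Eb_i^s\otimes1+\Kb_i^s\otimes\Eb_i^s,\qquad\WW^*(\Kb_i^{-s}\otimes J\Eb_i^sJ)\WW\leq1\otimes J\Eb_i^sJ.
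\]
Slicing the first leg with vectors from $\Ec$ shows that $\Eb_i^s$ and $J\Eb_i^sJ$ are also bounded on $\pi_0(b)$.

By Lemma \ref{LemSmooth} and \eqref{EqL}, the operators $\hat\pi(\Pb_s)$, $\hat\pi(R(\Pb_s))$ and $\Lb_\mu$ are bounded on $\WW(\omega)$, hence on $\pi_0(b)$. Lemma \ref{LemCoer} now shows that
\[
\qb(v),\qquad J\qb(v)J,\qquad\Lb_\mu
\]
are bounded on $\pi_0(b)$, for all small $v\in\mfn$ and all $\mu\in\mfh$.

These operators are exponentials of linear combinations of positions and momenta on $L^2(\mfb)$. The unitary $\qb(v)^{it}J\qb(v)^{it}J$ is multiplication by $e^{2\pi i\hbar t\epsilon(v,\cdot)}$. By (P5), the span of the exponents therefore contains all position operators. It then also contains the momenta along $\mfn$. Let $x_j,p_j$ be the positions and momenta on $L^2(\mfn)\cong L^2(\R^\ell)$. By Lemma \ref{LemIneq}(1), there is $r>0$ such that
\[
\Omega=\boxplus_{j=1}^\ell\big(e^{rx_j}\boxplus e^{-rx_j}\boxplus e^{rp_j}\boxplus e^{-rp_j}\big)
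\]
is bounded on $\pi_0(b)$. The same bound then holds in almost every fibre.

For $\ell=1$, the operator $\Omega$ has discrete spectrum, with $O(\ln^2y)$ eigenvalues below $y$ \cite{LST16}. For general $\ell$ it is a sum of $\ell$ commuting copies, so it has $O(\ln^{2\ell}y)$ eigenvalues below $y$. Almost every fibre of $\pi_0(b)$ is the product of $\Omega^{-1/2}$ with an operator of uniformly bounded norm. This proves Theorem \ref{TheoTemp}(2). \qed

\section{Approximate polynomial identities}

Let $\mathrm{St}_k(x_1,\ldots,x_k)=\sum_{\sigma\in S_k}\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(k)}$ be the standard polynomial. It vanishes on linearly dependent tuples. It does not vanish identically on $n\times n$ matrices when $2n>k$ \cite{AL50}. Let $\gamma$ be as in Theorem \ref{TheoHolder}.

\begin{Theorem}\label{TheoPI}
Let $a\in\Ac$ be positive with $\|a\|_\Ac\leq1$, and let $0<t<1$ and $m\geq1$. Assume that, in almost every fibre of $\pi_0(a)$, the spectral projection for $(t,\infty)$ has rank at most $m$. Then for every irreducible unitary representation $\pi$, the spectral projection of $\pi(a)$ for $(t^{\gamma/4},\infty)$ has rank at most $m^2$.
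\end{Theorem}

\begin{proof}
Put $k=2m^2$. For $x_1,\ldots,x_k\in\Ac$ and $n\geq0$, consider
\[
y_n=\mathrm{St}_k(a^nx_1a^n,\ldots,a^nx_ka^n).
\]
Below, constants may depend on the $x_j$, but not on $n$.

\emph{Step 1: the identity holds approximately.} Fix a fibre of $\pi_0$, and let $e$ be the spectral projection of $a$ for $(t,\infty)$ in that fibre. Then
\[
a^nx_ja^n=ea^nx_ja^ne+r_j,\qquad\|r_j\|\leq2t^n\|x_j\|.
\]
Expand $y_n$ by multilinearity. The first summands lie in a space of dimension at most $m^2$. So every non-zero term contains at least $k-m^2=m^2$ of the remainders $r_j$. By Theorem \ref{TheoTemp}(1),
\[
\|\lambda(y_n)\|\leq\|\pi_0(y_n)\|\leq Ct^{nm^2}.
\]
We also have $\|y_n\|_\Ac\leq C$. Put $\delta=t^{\gamma m^2}$. Theorem \ref{TheoHolder} gives
\begin{equation}\label{EqMom}
|\langle\eta,\pi(y_n)\xi\rangle|\leq C\delta^n
\end{equation}
whenever $\xi$ is in the range of $\pi(b_1)$ and $\eta$ is in the range of $\pi(b_0)^*$, with $b_0,b_1$ elementary. These vectors form two total sets.

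\emph{Step 2: the identity holds exactly on a spectral subspace.} Write $A=\pi(a)$. Fix $\xi,\eta$ as above, and fix the $x_j$. By Fourier inversion, the formula
\[
\nu(f_1\otimes\cdots\otimes f_{2k})=\sum_{\sigma\in S_k}\sgn(\sigma)\Big\langle\eta,\ \prod_{j=1}^kf_{2j-1}(A)\,\pi(x_{\sigma(j)})\,f_{2j}(A)\,\xi\Big\rangle
\]
would attach the functions to the positions in the product. We need instead to attach them to the variables, and so we define
\[
\mu(f_1\otimes\cdots\otimes f_{2k})=\big\langle\eta,\ \mathrm{St}_k\big(f_1(A)\pi(x_1)f_2(A),\ldots,f_{2k-1}(A)\pi(x_k)f_{2k}(A)\big)\xi\big\rangle.
\]
The right-hand side is uniformly bounded when the $f_j$ are characters of $\R$. By Fourier inversion, $\mu$ is therefore a distribution on $\R^{2k}$, and it is supported in $[0,1]^{2k}$.

Let $u:\R^{2k}\to\R$ be the product of the coordinates, and let $p$ be a polynomial. Apply \eqref{EqMom} with the $x_j$ multiplied on either side by fixed powers of $a$. This gives $\mu(p\,u^n)=O(\delta^n)$. These numbers are the moments of the compactly supported distribution $u_*(p\mu)$ on $\R$. Its Fourier transform thus has exponential type at most $\delta$. By the Paley--Wiener--Schwartz theorem, $u_*(p\mu)$ is supported in $[-\delta,\delta]$.

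So $\mu(p\cdot(f\circ u))=0$ for every smooth $f$ vanishing near $[-\delta,\delta]$. Polynomials are dense in $C^\infty(\R^{2k})$, and hence $\mu$ vanishes on the open set $\{u>\delta\}$.

Now $\delta=(t^{\gamma/4})^{2k}$. For a smooth function $g$ with compact support in $(t^{\gamma/4},\infty)$, we get $\mu(g^{\otimes2k})=0$. Since $\xi$ and $\eta$ range over total sets,
\begin{equation}\label{EqPI}
\mathrm{St}_k\big(g(A)\pi(x_1)g(A),\ldots,g(A)\pi(x_k)g(A)\big)=0.
\end{equation}

\emph{Step 3: the rank bound.} As $\pi$ is irreducible, $\pi(\Ac)$ is strongly dense in the algebra of all bounded operators. So \eqref{EqPI} holds with arbitrary bounded operators in place of the $\pi(x_j)$. Let $t'>t^{\gamma/4}$, let $e$ be the spectral projection of $A$ for $[t',1]$, and take $g=1$ on this interval. Then $\mathrm{St}_k$ vanishes on all operators on the range of $e$. Hence $e$ has rank at most $k/2=m^2$. Let $t'$ decrease to $t^{\gamma/4}$.
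\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoA}]
Let $b\neq0$ be elementary, and put $a=bb^*/\|bb^*\|_\Ac$. By Theorem \ref{TheoTemp}(2), Theorem \ref{TheoPI} applies for small $t$ with $m=O(\ln(1/t)^{2\ell})$. So $\pi(a)$ is compact for every irreducible $\pi$, with $O(\ln(1/t)^{4\ell})$ eigenvalues above $t^{\gamma/4}$. The implied constant does not depend on $\pi$. This gives \eqref{EqMain} for $b$. The elements of $\Ac$ that satisfy a bound of the form \eqref{EqMain} constitute a $*$-ideal, so \eqref{EqMain} holds on all of $\Sc$.

Since $\Sc$ is dense in $C^*(G_\hbar^+)$, every irreducible representation of this C$^*$-algebra is by compact operators. This is statement (1).

By \eqref{EqMain}, all operators in $\pi(\Sc)$ are of trace class. Suppose that irreducible representations $\pi$ and $\pi'$ have the same character. By density, $\Tr\pi(bxb^*)=\Tr\pi'(bxb^*)$ for all $b\in\Sc$ and $x\in C^*(G_\hbar^+)$. Taking $x$ positive shows that $\pi$ and $\pi'$ have the same kernel. By (1), they are equivalent. This is statement (2).
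\end{proof}

\section{Outlook}

\begin{enumerate}
\item Type $G_2$ is not covered. The only missing input is (P1), the braid move of length six implemented by a tame unitary. All our arguments apply once it is available.
\item Theorem \ref{TheoA} does not parametrize the unitary dual. A natural next step is a subquotient theorem, which would place every irreducible unitary representation inside a principal series with complex parameter.
\item The exponent $1/(4\ell)$ in \eqref{EqMain} is probably not optimal. Theorem \ref{TheoTemp} gives $1/(2\ell)$ for the principal series. The loss comes from the passage from $m$ to $m^2$ in Theorem \ref{TheoPI}.
\end{enumerate}

\end{document}
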